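\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\Pp}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\mathrm H}
\newcommand{\MI}{\mathrm I}
\newcommand{\one}{\mathbf 1}

\title{The weighted union-set conjecture fails\\ by exactly a logarithmic factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider nonnegative weights on the subsets of an $n$-element set with $w(\varnothing)=0$ and $w(A\cup B)\ge\min\{w(A),w(B)\}$. Wang \cite{Wang} constructed such weights in which every coordinate carries an $O(1/\log\log n)$ share of the total. We show that the least possible value of the largest share is $\Theta(1/\log n)$: it lies between $0.9/(\ln n+4)$ and $1/(\ln n-O(1))$. We also prove that the upper bound is asymptotically sharp if and only if Frankl's union-closed sets conjecture is true.
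\end{abstract}

\section{Introduction}\label{sec:intro}

A family of subsets of a finite set $V$ is \emph{union-closed} if it contains the union of any two of its members. The central problem about such families is the following.

\begin{conjecture}[Frankl \cite{Frankl}]\label{conj:frankl}
If a finite union-closed family has a nonempty member, then some element lies in at least half of its members.
\end{conjecture}

This paper concerns a weighted version from the Polymath11 project \cite{Gowers1,Gowers3}. Following \cite{Wang}, a nonzero function $w:2^V\to\mathbb R_{\ge0}$ is \emph{admissible} if
\[
 w(\varnothing)=0,\qquad w(A\cup B)\ge\min\{w(A),w(B)\}\quad(A,B\subseteq V).
\]
For such a function put
\[
 p_x(w)=\frac{\sum_{A\ni x}w(A)}{\sum_A w(A)},\qquad \delta(w)=\max_{x\in V}p_x(w),
\]
and let $\delta_n$ be the infimum of $\delta(w)$ over admissible functions on an $n$-element ground set. Adding unused coordinates shows that $\delta_n$ is nonincreasing.

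The weighted union-set conjecture asserted that $\delta_n$ is bounded away from zero. Wang \cite{Wang} disproved it. That construction reaches $\delta(w)<2/m$ in $m$ stages, each of which roughly squares the size of the ground set, so it gives $\delta_n=O(1/\log\log n)$.

\begin{question}
How fast does $\delta_n$ tend to zero?
\end{question}

We determine the order of $\delta_n$, and we locate the leading constant between $0.9$ and $1$.

\begin{theorem}[Main theorem]\label{thm:main}
There is an absolute constant $C$ such that, whenever $\ln n>C$,
\[
 \frac{0.9}{\ln n+4}\le\delta_n\le\frac1{\ln n-C}.
\]
\end{theorem}

Thus $\delta(w)\le\varepsilon$ can be achieved with $O(e^{1/\varepsilon})$ coordinates, and exponentially many are necessary. We do not prove that the leading constant is $1$. The next theorem shows that this statement is equivalent to Frankl's conjecture.

\begin{theorem}[The sharp constant]\label{thm:equiv}
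The following are equivalent:
\begin{enumerate}[(a)]
\item Conjecture~\ref{conj:frankl};
\item $\delta_n\ge1/(\ln n+2)$ for every $n\ge1$;
\item $\delta_n\ln n\to1$ as $n\to\infty$.
\end{enumerate}
If they hold, then $1/\delta_n=\ln n+O(1)$. If they fail, then $\limsup\delta_n\ln n<1$.
\end{theorem}

Both theorems follow from two quantitative statements.

\begin{theorem}[Constructions]\label{thm:upper}
\leavevmode
\begin{enumerate}[(a)]
\item There is an absolute constant $C$ with $\delta_n\le1/(\ln n-C)$ whenever $\ln n>C$.
\item Suppose that some union-closed family with at least two members has every element in at most a $c$-fraction of its members. Then, for every integer $k\ge1$,
\[
 \limsup_{n\to\infty}\delta_n\ln n\le(k+c)\ln(1+1/k).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $w$ be an admissible function that is positive on exactly $N$ sets, and put $\Lambda=\ln\log_2(N+1)$.
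\begin{enumerate}[(a)]
\item We have $\delta(w)\ge0.9/(\Lambda+4)$.
\item If Conjecture~\ref{conj:frankl} holds, then $\delta(w)\ge1/(\Lambda+2)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:equiv} from Theorems~\ref{thm:upper} and~\ref{thm:lower}]
On $n$ coordinates we have $N+1\le2^n$, so $\Lambda\le\ln n$. Theorem~\ref{thm:main} is now immediate from the two parts (a).

In Theorem~\ref{thm:equiv}, (a) implies (b) by Theorem~\ref{thm:lower}(b). By Theorem~\ref{thm:upper}(a), statement (b) gives $1/\delta_n=\ln n+O(1)$, and hence (c). If (a) fails, then Theorem~\ref{thm:upper}(b) applies with some $c<1/2$. Since
\[
 (k+c)\ln(1+1/k)=1-\frac{1/2-c}{k}+O(k^{-2}),
\]
a large $k$ gives $\limsup\delta_n\ln n<1$, so (c) fails.
\end{proof}

Taking $n=\lfloor\log_2N\rfloor$ in Theorem~\ref{thm:upper}(a) also settles the dependence on the support. Among admissible functions supported on at most $N$ sets, the infimum of $\delta(w)$ is $\Theta(1/\log\log N)$.

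\paragraph{Context and related constructions.}
The closest earlier work is \cite{Wang}, from which we take the idea of averaging the uniform distributions on a chain of union-closed families. We also use the same counting principle: generate a family from a few large classes, and arrange that unions across classes are rare. Wang credits this principle to Kahn \cite{Kahn}, who used it to refute the weighted statement with constant $1/2$. Ellis, Ivan, and Leader \cite{EIL} gave a related construction in which all elements of the smallest member are rare. Our construction differs from Wang's in that it does not clone coordinates. Instead, the early classes contain fixed parts of the later blocks.

\paragraph{Progress on the unweighted conjecture.}
Gilmer \cite{Gilmer} proved Conjecture~\ref{conj:frankl} with $0.01$ in place of $1/2$, by studying the entropy of the union of two independent samples. Alweiss, Huang, and Sellke \cite{AHS}, Chase and Lovett \cite{CL}, and Sawin \cite{Sawin} raised the constant to $(3-\sqrt5)/2$. Preprints of Jiang \cite{Jiang} and of Costa and Sadhu \cite{CS} report $0.38288525$. The only result from this line of work that we use is the following.

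\begin{theorem}[\cite{AHS,CL,Sawin}]\label{thm:known}
If a finite union-closed family has a nonempty member, then some element lies in at least a fraction $(3-\sqrt5)/2>0.38$ of its members.
\end{theorem}

Our proof of Theorem~\ref{thm:lower}(a) follows Gilmer in bounding the entropy of a union. It compares two families of different sizes, and it reveals each sample in its own adaptive order.

\subsection{Proof overview}

Admissible functions are exactly the mixtures of uniform distributions on chains $\F_1\subseteq\cdots\subseteq\F_m$ of union-closed families without the empty set. The natural scale of a family is $\ln\ln|\F_i|$, and on $n$ coordinates these scales fill an interval of length at most $\ln n$.

\paragraph{Forcing step.}
Take disjoint blocks $B_1,B_2,\ldots$ of increasing size. A member of the $j$th class is arbitrary on $B_j$. In every later block $B_i$ it consists of a fixed set $O_{ij}$, slightly larger than $B_j$. Joining the $i$th class with the $j$th class gains $|B_j|$ free coordinates and loses $|O_{ij}|$ of them. As a result, the $i$th class makes up almost all of the family $\F_i$ generated by the first $i$ classes.

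For example, if the blocks grow a little faster than $2^i$, then the sets $O_{ij}$ fit disjointly into $B_i$. Each coordinate is free in one class and forced in at most one other, so its frequencies add up to about $3/2$ at most. This gives $\delta_n\le(3/2+o(1))/\log_2n$, which is already about $1.04/\ln n$. Slower growth brings the constant down to $1$.

\paragraph{Comparing two scales.}
In this construction, a class at distance $s$ below $\F_i$ in scale occupies about an $e^{-s}$ fraction of $B_i$. We show that a cost of this size cannot be avoided. To each union-closed family we attach a probability measure on the coordinates, recording where its entropy lies. For two nested families at distance $s$, the average frequencies of each under the measure of the other add up to at least $0.759e^{-s}$, and to nearly $e^{-s}$ when $s$ is large. Averaging over pairs of scales gives the constant $0.9$.

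\paragraph{From a chain to a single family.}
For the sharp constant we place many copies of a chain side by side, and we define classes that use different levels in different copies. These classes all have the same size. If the chain violated Theorem~\ref{thm:lower}(b), they would generate a counterexample to Conjecture~\ref{conj:frankl}.

\paragraph{Organization.}
Section~\ref{sec:chains} passes between weights and chains. Section~\ref{sec:forcing} describes the construction, and Section~\ref{sec:parameters} chooses its parameters to prove Theorem~\ref{thm:upper}. Sections~\ref{sec:entropy} and~\ref{sec:product} prove the two parts of Theorem~\ref{thm:lower}.

\paragraph{Notation.}
We write $[k]=\{1,\ldots,k\}$, and $q_\Hh(x)$ for the fraction of members of a nonempty family $\Hh$ that contain $x$. A family is \emph{empty-free} if $\varnothing$ is not a member. The family \emph{generated} by some classes consists of the unions of one or more of their members. Entropy $\Ent$ and mutual information $\MI$ use natural logarithms, and $\phi(u)=-u\ln u-(1-u)\ln(1-u)$. For functions $\mu,q$ on $V$, put $\langle\mu,q\rangle=\sum_x\mu(x)q(x)$.

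\section{Reduction to chains of union-closed families}\label{sec:chains}

The first half of the next lemma is \cite[Lemma~2.1]{Wang} with unequal coefficients.

\begin{lemma}[Weights are mixtures over chains]\label{lem:chain}
Let $\F_1\subseteq\cdots\subseteq\F_m$ be nonempty empty-free union-closed families, and let $\nu_1,\ldots,\nu_m\ge0$ be not all zero. Then $w=\sum_i\nu_i\one_{\F_i}/|\F_i|$ is admissible, and
\[
 p_x(w)=\frac{\sum_i\nu_iq_{\F_i}(x)}{\sum_i\nu_i}.
\]
Conversely, every admissible function has this form, with all $\nu_i>0$ and with $\F_m$ equal to its support.
\end{lemma}
\begin{proof}
Admissibility of a nonzero $w\ge0$ means that $\{A:w(A)\ge a\}$ is empty-free and union-closed for each $a>0$. For the given $w$, each of these families is empty or is one of the $\F_i$. The formula for $p_x(w)$ follows by linearity. For the converse, let $a_1>\cdots>a_m$ be the positive values of $w$ and put $a_{m+1}=0$. Take $\F_i=\{A:w(A)\ge a_i\}$ and $\nu_i=(a_i-a_{i+1})|\F_i|$.
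\end{proof}

\begin{lemma}[The form used for lower bounds]\label{lem:setup}
Let $w$ and $\Lambda$ be as in Theorem~\ref{thm:lower}. There are union-closed families $\G_1\subseteq\cdots\subseteq\G_m$ with $|\G_1|\ge2$, and a probability vector $\nu$, such that the numbers $h_i=\ln|\G_i|$ satisfy $\ln(h_m/h_1)\le\Lambda$ and
\begin{equation}\label{eq:budget}
 \sum_i\nu_iq_{\G_i}(x)\le\delta(w)\qquad(x\in V).
\end{equation}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:chain}, normalize $\nu$, and set $\G_i=\F_i\cup\{\varnothing\}$. No frequency increases. Also $h_1\ge\ln2$ and $h_m=\ln(N+1)$.
\end{proof}

\section{Principal classes and forced sets}\label{sec:forcing}

Fix a union-closed family $\K$ with $L=|\K|\ge2$ and with all frequencies at most $c$. Let $U$ be the union of its members, so that $\varnothing\ne U\in\K$. The basic case is $\K=\{\varnothing,\{1\}\}$, with $c=1/2$.

Let $B_1,\ldots,B_{m+1}$ be disjoint sets of sizes $t_1,\ldots,t_{m+1}$. Suppose we are given sets
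\begin{equation}\label{eq:forced}
 O_{ij}\subseteq B_i,\qquad |O_{ij}|=t_j+2i\qquad(1\le j<i\le m+1).
\end{equation}
The ground set is $V=(B_1\sqcup\cdots\sqcup B_{m+1})\times U$. The \emph{section} of $A\subseteq V$ at $b$ is $A_b=\{u:(b,u)\in A\}$. For $j\in[m]$, the \emph{principal class} $\Pp_j$ consists of all $A$ with
\[
 A_b\in\K\quad(b\in B_j),\qquad A_b=U\quad\Big(b\in\bigcup_{i>j}O_{ij}\Big),\qquad A_b=\varnothing\quad\text{otherwise}.
\]
This class is union-closed and has $L^{t_j}$ members. It is empty-free because $O_{m+1,j}\ne\varnothing$. Let $\F_i$ be the family generated by $\Pp_1,\ldots,\Pp_i$. Then $\F_1\subseteq\cdots\subseteq\F_m$ is a chain as in Lemma~\ref{lem:chain}.

\begin{lemma}[Mixed unions telescope]\label{lem:telescope}
For $I=\{j_1<\cdots<j_l\}\subseteq[m]$, let $\U_I=\{\bigcup_{j\in I}P_j:P_j\in\Pp_j\}$. Then
\[
 |\U_I|\le L^{t_{j_l}-2(j_2+\cdots+j_l)}.
\]
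\end{lemma}
\begin{proof}
The sections outside $\bigcup_{j\in I}B_j$ depend only on $I$. A section in $B_{j_a}$ belongs to $\K$, and it equals $U$ if $a\ge2$ and its index lies in $O_{j_aj_{a-1}}$. So the number of sections that can vary is at most
\[
 t_{j_1}+\sum_{a=2}^l(t_{j_a}-t_{j_{a-1}}-2j_a)=t_{j_l}-2(j_2+\cdots+j_l).\qedhere
\]
\end{proof}

\begin{lemma}[The newest class dominates]\label{lem:dominate}
For all $i\in[m]$ and $x\in V$, we have $q_{\F_i}(x)\le q_{\Pp_i}(x)+2^{-i}$.
\end{lemma}
\begin{proof}
Since each class is union-closed, a member of $\F_i\setminus\Pp_i$ lies in $\U_I$ for some nonempty $I\subseteq[i]$ other than $\{i\}$. If $i\in I$, then Lemma~\ref{lem:telescope} gives $|\U_I|\le L^{t_i-2i}$. If $i\notin I$, the same bound holds because \eqref{eq:forced} implies $t_j\le t_i-2i$ for $j<i$. Hence
\[
 |\F_i\setminus\Pp_i|\le2^iL^{t_i-2i}\le2^{-i}|\Pp_i|.
\]
The claim follows, since $|\F_i|\ge|\Pp_i|$.
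\end{proof}

\begin{lemma}[Total frequency of a coordinate]\label{lem:total}
Let $\nu_1,\ldots,\nu_m\ge0$ and $\nu_{m+1}=0$. For $b\in B_i$, put $J(b)=\{j<i:b\in O_{ij}\}$ and $j(b)=\min(J(b)\cup\{i\})$. Then every coordinate $x=(b,u)$ satisfies
\begin{equation}\label{eq:total}
 \sum_{j=1}^m\nu_jq_{\F_j}(x)\le\sum_{j\in J(b)}\nu_j+c\,\nu_i+\sum_{j\ge j(b)}2^{-j}\nu_j.
\end{equation}
\end{lemma}
\begin{proof}
The frequency $q_{\Pp_j}(x)$ is $1$ for $j\in J(b)$, at most $c$ for $j=i$, and $0$ otherwise. In particular, $q_{\F_j}(x)=0$ for $j<j(b)$. Apply Lemma~\ref{lem:dominate} to the remaining $j$.
\end{proof}

We control the first sum in \eqref{eq:total} by the standard greedy rule for load balancing.

\begin{lemma}[Spreading the forced sets]\label{lem:balance}
Let $B$ be a nonempty finite set. For finitely many $j$, let $d_j$ be an integer with $0\le d_j\le|B|$, and let $0\le\omega_j\le\omega$. There are sets $O_j\subseteq B$ of sizes $d_j$ such that the loads $\sum_{j:b\in O_j}\omega_j$ of any two points $b\in B$ differ by at most $\omega$.
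\end{lemma}
\begin{proof}
Choose the sets in turn, letting $O_j$ consist of $d_j$ points of least current load. The difference of two loads changes only when exactly one of the two points is chosen. That point was no more loaded than the other, so the difference moves from $[-\omega,0]$ into $[-\omega,\omega]$.
\end{proof}

\section{Choosing the block sizes}\label{sec:parameters}

Blocks that grow at a constant rate suffice for part (b) of Theorem~\ref{thm:upper}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Let $\K$ be the given family. Fix $\lambda>1+1/k$ and an integer $s\ge1$, and put $t_i=\lceil T\lambda^i\rceil$. Since $1/(\lambda-1)<k$, we can choose $T$, depending only on $k$ and $\lambda$, so that for every $i$,
\[
 t_j+2i\le t_i\quad(j<i),\qquad
 \sum_{j<i}(t_j+2i)\le\frac{T\lambda^i}{\lambda-1}+i(2i+1)\le kt_i.
\]
Choose the sets $O_{ij}\subseteq B_i$ by Lemma~\ref{lem:balance}, with all $\omega_j=\omega=1$. The loads $|J(b)|$ are integers that differ by at most one and have average at most $k$. Hence $|J(b)|\le k$ for all $b$.

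Take $\nu_j=0$ for $j\le s$ and $\nu_j=1$ for $s<j\le m$. Lemmas~\ref{lem:chain} and~\ref{lem:total} give an admissible function with
\[
 \delta(w)\le\frac{k+c+2^{-s}}{m-s}.
\]
It uses at most $C'\lambda^m$ coordinates, where $C'$ does not depend on $m$. Taking $m=\lfloor\log_\lambda(n/C')\rfloor$, we obtain $\limsup\delta_n\ln n\le(k+c+2^{-s})\ln\lambda$. Now let $s\to\infty$ and $\lambda\downarrow1+1/k$.
\end{proof}

With $c=1/2$ and $k\to\infty$, this already gives $\delta_n\le(1+o(1))/\ln n$. To make the error in $1/\delta_n$ bounded, we let the blocks grow most slowly in the middle of the range.

Take $\K=\{\varnothing,\{1\}\}$ and $\ell=\ln n$. Let $D$ be a large absolute constant and assume $\ell>2D+1$. The constants in $O(\cdot)$ below do not depend on $D$ or $n$. Put $d(z)=\min\{z,\ell-z\}$, a $1$-Lipschitz function, and define
\[
 s_1=D,\qquad \tau_i=d(s_i)^{-2},\qquad s_{i+1}=s_i+\tau_i,
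\]
stopping at the first index $m+1$ with $s_{m+1}\ge\ell-D$. Then $\tau_i\le D^{-2}$ for $i\le m$, and $D-1\le d(s_{m+1})\le D$. For large $D$ we also have $\tau_{i+1}\le\frac32\tau_i$. Set
\[
 t_i=\lceil e^{s_i}\rceil\quad(i\le m+1),\qquad \nu_i=\tau_i(1-30\tau_i)>0\quad(i\le m).
\]

\begin{lemma}[Size estimates]\label{lem:sizes}
We have $i\le s_i^3$ for all $i$, and
\begin{equation}\label{eq:partial}
 \sum_{j:s_j\le z}e^{s_j}=O\big(e^zd(z)^2\big)\qquad\text{whenever }d(z)\ge1.
\end{equation}
If $D$ is large enough, then $\sum_it_i\le n$ and $\sum_i\nu_i\ge\ell-2D-1$.
\end{lemma}
\begin{proof}
Every step before $s_i$ has length at least $s_i^{-2}$, so $i-1\le(s_i-D)s_i^2$, which gives $i\le s_i^3$. For an integer $a\ge0$, the interval $[z-a-1,z-a]$ contains at most $1+(d(z)+a+1)^2$ of the points $s_j$. Summing over $a$ proves \eqref{eq:partial}. With $z=s_{m+1}$, it gives $\sum_it_i=O(D^2e^{\ell-D})$, which is at most $n$ for large $D$.

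Next, $\sum_{i\le m}\tau_i=s_{m+1}-D\ge\ell-2D$. On $[s_i,s_{i+1}]$ we have $d(z)\le2d(s_i)$, and therefore
\[
 \sum_{i\le m}\tau_i^2\le4\int_D^{s_{m+1}}d(z)^{-2}\,dz\le\frac8{D-1}.
\]
This is at most $1/30$ for large $D$.
\end{proof}

\begin{lemma}[Every total frequency is at most one]\label{lem:one}
If $D$ is large enough, the sets in \eqref{eq:forced} can be chosen so that the right side of \eqref{eq:total} is at most $1$ for every $b$.
\end{lemma}
\begin{proof}
Fix $i$, and write $s=s_i$, $d=d(s)$ and $\tau=d^{-2}$. Thus $s\ge d\ge D-1$. Call $j<i$ \emph{old} if $s_j\le s-d/2$, and \emph{recent} otherwise. For recent $j$ we have $d/2\le d(s_j)\le3d/2$, so
\begin{equation}\label{eq:recent}
 \tfrac49\tau\le\tau_j\le4\tau.
\end{equation}
By Lemma~\ref{lem:sizes}, for large $D$,
\begin{equation}\label{eq:old}
 \sum_{j\text{ old}}e^{s_j}+i(2i+1)=O\big(d^4e^{-d/2}+s^8e^{-s}\big)\,\tau e^s\le\frac{\tau e^s}{10}.
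\end{equation}

The required size of $O_{ij}$ is at most $e^{s_j}+2i+1$. By \eqref{eq:old}, we can choose the sets $O_{ij}$ for old $j$ pairwise disjoint, leaving a set $B'\subseteq B_i$ of at least $(1-\tau/10)e^s$ unused points. If $b\in B_i\setminus B'$, then $|J(b)|=1$, and the right side of \eqref{eq:total} is at most $3D^{-2}\le1$.

The sets for recent $j$ will lie in $B'$. Each of them fits, because
\[
 t_j+2i\le e^{s-\tau_j}+\frac{\tau e^s}{10}\le\Big(1-\frac\tau3+\frac\tau{10}\Big)e^s\le|B'|.
\]
Choose them by Lemma~\ref{lem:balance}, with $\omega_j=\nu_j$ and $\omega=4\tau$. We have $\sum_{j<i}\tau_je^{s_j}\le\int_{-\infty}^se^z\,dz=e^s$. Together with \eqref{eq:recent} and \eqref{eq:old}, this bounds the average load on $B'$ by
\[
 \frac1{|B'|}\sum_{j\text{ recent}}\nu_j(t_j+2i)\le\frac{1-\frac{40}3\tau+\frac1{10}\tau}{1-\frac1{10}\tau}\le1-13\tau.
\]
So for $b\in B'$ the first term on the right of \eqref{eq:total} is at most $1-9\tau$. The second is at most $\tau/2$. Since $j(b)$ is recent or equal to $i$, and $\tau_{j+1}\le\frac32\tau_j$, the third is at most
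\[
 2^{-j(b)}\tau_{j(b)}\sum_{a\ge0}(3/4)^a\le2\tau_{j(b)}\le8\tau.
\]
The three terms add up to less than $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
By Lemmas~\ref{lem:chain}, \ref{lem:total}, \ref{lem:sizes} and~\ref{lem:one}, the construction uses at most $n$ coordinates and has $\delta(w)\le1/\sum_i\nu_i\le1/(\ln n-2D-1)$. Take $C=2D+1$.
\end{proof}

\section{Entropy and unions across two scales}\label{sec:entropy}

Let $\G$ be union-closed with $|\G|\ge2$. We build a decision tree that identifies a member of $\G$ by asking whether it contains given coordinates. At a node $v$, the members consistent with the answers so far form a union-closed family $\G_v$. If $|\G_v|=1$, the node is a leaf. Otherwise, delete the elements common to all members of $\G_v$ and apply Theorem~\ref{thm:known}. This gives a coordinate $x_v$ with
\[
 0.38\le u_v:=q_{\G_v}(x_v)<1,
\]
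which we query next. Fix one such tree for each $\G$, and put $\pi_v=|\G_v|/|\G|$. Sums over $v$ run over internal nodes.

Let $A$ be uniform on $\G$. The sequence of answers determines $A$, so the chain rule gives, for any random variable $Y$,
\begin{equation}\label{eq:chainrule}
 \MI(A;Y)=\sum_v\pi_v\,\MI\big(\one_{x_v\in A};Y\,\big|\,A\in\G_v\big).
\end{equation}
The case $Y=A$ reads $\ln|\G|=\sum_v\pi_v\phi(u_v)$. Hence
\[
 \mu_\G(x)=\frac1{\ln|\G|}\sum_{v:x_v=x}\pi_v\phi(u_v)
\]
is a probability measure on the coordinates. The purpose of the adaptive order is that no query is sparse, which makes the following estimate available. Throughout this section, $\gamma=0.241$.

\begin{lemma}[A dense bit survives a union]\label{lem:bit}
Let $X,Z$ be independent bits with means $u\in[0.38,1)$ and $p\in[0,1]$. For every $\lambda\ge1$,
\[
 \Ent(X\mid X\vee Z)\le\phi(u)\big(\lambda p+\gamma e^{1-\lambda}\big).
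\]
\end{lemma}
\begin{proof}
Put $a=\exp(-\phi(u)/(1-u))$. If $X\vee Z=0$, then $X$ is determined. If $X\vee Z=1$, bound the entropy of $X$ by its cross-entropy with the law that gives the value $0$ probability $a^\lambda$. This yields
\[
 \Ent(X\mid X\vee Z)\le(1-u)p\ln\frac1{a^\lambda}+u\ln\frac1{1-a^\lambda}
 =\lambda p\,\phi(u)+u\ln\frac1{1-a^\lambda}.
\]
The function $\psi(y)=-\ln(1-y)/y$ is increasing on $(0,1)$, so
\begin{equation}\label{eq:bit}
 \frac u{\phi(u)}\ln\frac1{1-a^\lambda}\le\frac{ua}{\phi(u)}\,\psi(a)\,a^{\lambda-1}.
\end{equation}

We claim that $a$ and $ua/\phi(u)$ are decreasing in $u$ on $[1/3,1)$. Write $\varepsilon=1-u$, $\alpha=-u\ln u$ and $\beta=-\varepsilon\ln\varepsilon$, so that $\phi(u)=\alpha+\beta$. Differentiation gives
\[
 (\ln a)'=-\frac\alpha{u\varepsilon^2}<0,\qquad
 \Big(\ln\frac u{\phi(u)}\Big)'=\frac\beta{u\varepsilon(\alpha+\beta)}.
\]
It remains to check that $(\varepsilon-\alpha)\beta\le\alpha^2$. The inequality $-\ln u\ge2(1-u)/(1+u)$ gives $\alpha\ge2u\varepsilon/(1+u)$, and hence $\varepsilon-\alpha\le\varepsilon^2/(1+u)$. Also $\beta\le1-\varepsilon=u$. For $u\ge1/3$, it follows that
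\[
 (\varepsilon-\alpha)\beta\le\frac{u\varepsilon^2}{1+u}\le\frac{4u^2\varepsilon^2}{(1+u)^2}\le\alpha^2.
\]

The right side of \eqref{eq:bit} is therefore largest at $u=0.38$. There $\phi(u)=0.66406\ldots$ and $a=0.34264\ldots<e^{-1}$, and $ua\psi(a)/\phi(u)=0.24006\ldots<\gamma$.
\end{proof}

\begin{lemma}[Two nested families must meet]\label{lem:pair}
Let $\G'\subseteq\G$ be union-closed with $|\G'|\ge2$, and let $\lambda=\ln|\G|/\ln|\G'|$. Then
\[
 \langle\mu_\G,q_{\G'}\rangle+\langle\mu_{\G'},q_\G\rangle\ge\frac{1-\gamma e^{1-\lambda}}\lambda.
\]
\end{lemma}
\begin{proof}
Put $h=\ln|\G|$. Let $A$ and $B$ be independent and uniform on $\G$ and $\G'$, respectively. Since $Y=A\cup B$ lies in $\G$,
\begin{equation}\label{eq:split}
 h\ge\Ent(Y)=\Ent(Y\mid B)+\MI(B;Y).
\end{equation}
For a fixed set $S$, the union $A\cup S$ reveals every bit of $A$ outside $S$. So \eqref{eq:chainrule} gives
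\[
 \Ent(A\cup S)=\MI(A;A\cup S)\ge\sum_{v:x_v\notin S}\pi_v\phi(u_v)=h\big(1-\mu_\G(S)\big).
\]
Averaging over $S=B$, we get $\Ent(Y\mid B)\ge h-h\langle\mu_\G,q_{\G'}\rangle$.

For the last term of \eqref{eq:split}, apply \eqref{eq:chainrule} to $B$, using the tree of $\G'$. At a node $v$, discard all of $Y$ except its bit at $x_v$. Conditionally on $B\in\G'_v$, the bits of $B$ and $A$ at $x_v$ are independent, with means $u_v$ and $q_\G(x_v)$. Lemma~\ref{lem:bit} gives
\[
 \MI(B;Y)\ge\sum_v\pi_v\phi(u_v)\big(1-\lambda q_\G(x_v)-\gamma e^{1-\lambda}\big)
 =\frac h\lambda\big(1-\gamma e^{1-\lambda}\big)-h\langle\mu_{\G'},q_\G\rangle.
\]
Substitute both bounds into \eqref{eq:split} and divide by $h$.
\end{proof}

In terms of $s=\ln\lambda$, the bound in Lemma~\ref{lem:pair} is
\[
 f(s)=e^{-s}\big(1-\gamma e^{1-e^s}\big)\qquad(s\ge0).
\]
We average it by writing $f$ as a mixture of triangular kernels, as in P\'olya's criterion for characteristic functions.

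\begin{lemma}[Averaging over pairs of scales]\label{lem:kernel}
If $S,S'$ are independent and identically distributed in an interval of length $\Lambda\ge0$, then $\E f(|S-S'|)\ge1.8/(\Lambda+4)$.
\end{lemma}
\begin{proof}
With $y=e^s$, we have $f''(s)=e^{-s}\big(1-\gamma e^{1-y}(y^2+y+1)\big)$. This is positive, because $e^{1-y}(y^2+y+1)$ decreases from $3$ on $[1,\infty)$. Integration by parts gives
\[
 f(s)=\int_0^\infty(r-s)_+f''(r)\,dr,\qquad
 \int_0^\infty r^2f''(r)\,dr=2\kappa,\qquad
 \int_0^\infty r^3f''(r)\,dr=6\int_0^\infty rf(r)\,dr\le6,
\]
where
\[
 \kappa=\int_0^\infty f(s)\,ds=1-\gamma\int_0^\infty\frac{e^{-t}}{(1+t)^2}\,dt=1-\gamma\cdot0.4036\ldots>0.9.
\]
(The last integral is one minus the Euler--Gompertz constant $0.5963\ldots$.)

For $r>0$, the function $z\mapsto\Pr(z-r\le S\le z)$ has integral $r$ and vanishes outside an interval of length $\Lambda+r$. By Cauchy--Schwarz,
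\[
 \E(r-|S-S'|)_+=\int_{\mathbb R}\Pr(z-r\le S\le z)^2\,dz\ge\frac{r^2}{\Lambda+r}.
\]
A second application of Cauchy--Schwarz gives
\[
 \E f(|S-S'|)\ge\int_0^\infty\frac{r^2f''(r)}{\Lambda+r}\,dr\ge\frac{(2\kappa)^2}{2\kappa\Lambda+6}
 =\frac{2\kappa}{\Lambda+3/\kappa}\ge\frac{1.8}{\Lambda+4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Take $\G_i$, $h_i$ and $\nu$ from Lemma~\ref{lem:setup}. Average \eqref{eq:budget} against the probability measure $\sum_i\nu_i\mu_{\G_i}$, and apply Lemma~\ref{lem:pair} to every pair of indices, including equal ones:
\[
 2\delta(w)\ge\sum_{i,j}\nu_i\nu_j\big(\langle\mu_{\G_i},q_{\G_j}\rangle+\langle\mu_{\G_j},q_{\G_i}\rangle\big)
 \ge\sum_{i,j}\nu_i\nu_jf\big(|\ln h_i-\ln h_j|\big).
\]
The numbers $\ln h_i$ lie in an interval of length $\Lambda$. By Lemma~\ref{lem:kernel}, the last sum is at least $1.8/(\Lambda+4)$.
\end{proof}

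\section{Merging a chain into one family}\label{sec:product}

The next lemma says that Conjecture~\ref{conj:frankl} implies an inequality for whole chains. Its case $m=1$ is the conjecture itself.

\begin{lemma}[Frankl's conjecture for chains]\label{lem:amplify}
Assume Conjecture~\ref{conj:frankl}. Let $\G_1\subseteq\cdots\subseteq\G_m\subseteq2^V$ be union-closed with $|\G_1|\ge2$, and put $h_i=\ln|\G_i|$. Let $\xi_1,\xi_2,\ldots$ be independent with a common law $\nu$ on $[m]$, and put $\eta=\max_x\sum_i\nu_iq_{\G_i}(x)$. Then
\[
 \E\min\{h_{\xi_1},h_{\xi_2}\}\le2\eta\,\E h_{\xi_1}.
\]
\end{lemma}
\begin{proof}
Suppose the inequality fails. By continuity we may assume that $\nu$ is rational. We construct a counterexample to Conjecture~\ref{conj:frankl}.

\emph{Parameters.} Put $M_k=\E\max\{h_{\xi_1},\ldots,h_{\xi_k}\}$. Since $\max+\min$ of two numbers is their sum, our assumption gives $0<M_1\le M_2<2(1-\eta)M_1$. Choose a rational $\theta$ with
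\[
 \frac1{2(1-\eta)}<\theta<\frac{M_1}{M_2}\le1.
\]
For every $k\ge1$ we have $M_{k+1}-M_k\le\E(h_{\xi_{k+1}}-h_{\xi_1})_+=M_2-M_1$ and $M_k\ge M_1$. Thus $M_{k+1}/M_k\le M_2/M_1<1/\theta$, and so
\begin{equation}\label{eq:decay}
 \theta^kM_k\le\theta^2M_2<\theta M_1\qquad(k\ge2).
\end{equation}

\emph{Labels.} Add a label $*$ with $\G_*=\{V\}$ and $h_*=0$, and order the labels as $1<\cdots<m<*$. For any labels $i,j$, the union of a member of $\G_i$ and a member of $\G_j$ lies in $\G_{\max\{i,j\}}$. Let $\Omega$ be a finite list of labels, with repetitions, in which $*$ has proportion $1-\theta$ and each $i\in[m]$ has proportion $\theta\nu_i$. For every $x$, the average of $q_{\G_i}(x)$ over this list is at most $1-\theta+\theta\eta$. By the choice of $\theta$, this number equals $1/2-2\varepsilon$ for some $\varepsilon>0$.

For an integer $r\ge2$, let $W$ be the set of $\omega\in\Omega^r$ such that
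\begin{equation}\label{eq:typical}
 \frac1r\sum_{a=1}^rq_{\G_{\omega_a}}(x)\le\frac12-\varepsilon\qquad\text{for all }x\in V.
\end{equation}
This set is invariant under permuting the $r$ entries. By the law of large numbers, $|W|/|\Omega|^r\to1$ as $r\to\infty$. For nonempty $I\subseteq[r]$, put
\[
 g(I)=|\Omega|^{-r}\sum_{\omega\in W}h_{\max_{a\in I}\omega_a}.
\]
If the sum ran over all of $\Omega^r$, the result would be $\theta^{|I|}M_{|I|}$. Hence \eqref{eq:decay} gives $g(I)\le\theta^2M_2$ whenever $|I|\ge2$. The values $g(\{a\})$ all equal one number $g$, which tends to $\theta M_1$ as $r\to\infty$. Fix $r$ so that $g>\theta^2M_2$.

\emph{The family.} For a large integer $T$, take the ground set $W\times[T]\times V$. For $a\in[r]$, let $\Pp_a$ consist of all sets whose section at each $(\omega,t)$ belongs to $\G_{\omega_a}$. Each $\Pp_a$ is union-closed and has exactly $Q=\exp(T|\Omega|^rg)$ members. For $|I|\ge2$, the family $\U_I=\{\bigcup_{a\in I}P_a:P_a\in\Pp_a\}$ satisfies
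\[
 |\U_I|\le\exp\big(T|\Omega|^rg(I)\big)=o(Q)\qquad(T\to\infty).
\]
This also bounds the overlaps of the classes, because $\Pp_a\cap\Pp_b\subseteq\U_{\{a,b\}}$.

Let $\Hh$ be the union-closed family generated by $\Pp_1,\ldots,\Pp_r$. As $r$ is fixed, $\Hh$ has $(r+o(1))Q$ members, and only $o(Q)$ of them lie outside the classes. By \eqref{eq:typical}, uniformly over all coordinates,
\[
 q_\Hh(\omega,t,x)\le\frac1r\sum_{a=1}^rq_{\G_{\omega_a}}(x)+o(1)\le\frac12-\varepsilon+o(1).
\]
Since $|\Hh|\ge2$, the family has a nonempty member. For large $T$, this contradicts Conjecture~\ref{conj:frankl}.
\end{proof}

Applied to every initial part of a chain, the lemma forces the logarithms of the sizes to grow exponentially.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Write $\delta=\delta(w)>0$. We may assume $\delta<1/2$, since otherwise the bound is trivial. Take $\G_i$, $h_i$ and $\nu$ from Lemma~\ref{lem:setup}. Divide $(0,1]$ into consecutive intervals of lengths $\nu_1,\ldots,\nu_m$, and let $h(t)=h_i$ on the $i$th interval. The function $h$ is nondecreasing. Define
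\[
 \Phi(a)=\int_0^a(a-t)h(t)\,dt,\qquad\text{so that}\qquad\Phi'(a)=\int_0^ah(t)\,dt.
\]

Fix $a\in(0,1]$, and let $\xi$ be the index of the interval containing a uniform point of $(0,a]$. Then $\Pr(\xi=i)\le\nu_i/a$, so \eqref{eq:budget} shows that this law has $\eta\le\delta/a$. For independent copies $\xi_1,\xi_2$ of $\xi$,
\[
 \E h_{\xi_1}=\frac{\Phi'(a)}a,\qquad\E\min\{h_{\xi_1},h_{\xi_2}\}=\frac{2\Phi(a)}{a^2}.
\]
Lemma~\ref{lem:amplify} therefore gives
\begin{equation}\label{eq:ode}
 \Phi(a)\le\delta\,\Phi'(a)\qquad(0<a\le1).
\end{equation}
Integrating $(\ln\Phi)'\ge1/\delta$ from $2\delta$ to $1$, we obtain
\[
 \Phi(1)\ge\Phi(2\delta)\,e^{1/\delta-2}\ge2\delta^2h_1e^{1/\delta-2}.
\]
In the other direction, $\Phi'(1)^2=2\int_0^1\Phi'(t)h(t)\,dt\le2h_m\Phi(1)$. Combined with \eqref{eq:ode} at $a=1$, this gives $\Phi(1)\le2\delta^2h_m$. Comparing the two bounds on $\Phi(1)$ yields
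\[
 \frac1\delta-2\le\ln\frac{h_m}{h_1}\le\Lambda.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS} R.~Alweiss, B.~Huang, and M.~Sellke. Improved lower bound for Frankl's union-closed sets conjecture. \emph{Electron. J. Combin.} 31(3):P3.35, 2024.

\bibitem{CL} Z.~Chase and S.~Lovett. Approximate union closed conjecture. arXiv:2211.11689, 2022.

\bibitem{CS} S.~Costa and A.~Sadhu. Beyond Liu's $0.382709$ threshold for the union-closed sets conjecture. arXiv:2610.02295, 2026.

\bibitem{EIL} D.~Ellis, M.-R.~Ivan, and I.~Leader. Small sets in union-closed families. \emph{Electron. J. Combin.} 30(1):P1.8, 2023.

\bibitem{Frankl} P.~Frankl. Extremal set systems. In \emph{Handbook of Combinatorics}, vol.~2, pages 1293--1329. Elsevier, 1995.

\bibitem{Gilmer} J.~Gilmer. A constant lower bound for the union-closed sets conjecture. arXiv:2211.09055, 2022.

\bibitem{Gowers1} T.~Gowers. FUNC1---strengthenings, variants, potential counterexamples. Gowers's Weblog, January 29, 2016.

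\bibitem{Gowers3} T.~Gowers and contributors. FUNC3---further strengthenings and variants. Gowers's Weblog, February 13, 2016.

\bibitem{Jiang} Y.~Jiang. Entropy bounds and global couplings for union-closed families. arXiv:2609.08291, 2026.

\bibitem{Kahn} J.~Kahn. 642.583 Problem Set 5 and solutions. Course material, Rutgers University; as described in \cite{Wang}.

\bibitem{Sawin} W.~Sawin. An improved lower bound for the union-closed set conjecture. arXiv:2211.11504, 2022.

\bibitem{Wang} Y.~Wang. The weighted union-set conjecture is false. arXiv:2609.25101, 2026.

\end{thebibliography}

\end{document}
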